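\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\std}{\operatorname{std}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\cnt}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\title{Power quotients with undecidable word problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a plactic-like monoid whose quotient by the relations $a^2=a$ has undecidable word problem on seven letters. The monoid is defined by finitely many patterns, is compatible with standardization and with restriction to intervals, and maps onto the plactic monoid. The construction works for any prescribed relations $a^{\sigma(a)}=a$. We then consider power relations on words. Every finitely presented group is a maximal subgroup of a two-generator monoid defined by finitely many relations $W^2=W$, and finiteness of such monoids is undecidable. So is finiteness of the $2$-quotient of an evaluation-preserving monoid on three letters. Finally, finitely many Burnside relations $W^2=W^4$ on two letters can define a monoid with undecidable word problem.
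\end{abstract}

\section{Introduction}

The stylic monoid of Abram and Reutenauer~\cite{AR} is obtained from the plactic monoid by making every letter idempotent. Abram, Hivert, Mitchell, Novelli and Tsalakou~\cite{AHMNT} asked how far this construction extends. Given a monoid $\M(\A)$ on an ordered alphabet $\A$ and a map $\sigma:\A\to\mathbb N_{\geq2}$, they form the \emph{$\sigma$-quotient} $\M(\A,\sigma)$ by imposing $a^{\sigma(a)}=a$ for all $a\in\A$.

They treat the plactic, Chinese, hypoplactic, sylvester, hyposylvester and metasylvester monoids. In all six cases the quotients are finite and have explicit normal forms, and the isomorphisms between the quotients of a given monoid are determined. This suggests looking for a general theory that produces normal forms and decides finiteness from the relations of $\M$. We show that there is no such effective theory.

\subsection{Plactic-like monoids}

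The term \emph{plactic-like} is informal in~\cite{AHMNT}. We use its standard formal version, the \emph{good monoids} of Hivert and Nzeutchap (see~\cite{Pr} and Definition~\ref{def:good}). These are the monoids compatible with standardization and with restriction to intervals, the two properties behind the construction of the associated Hopf algebras. The plactic, hypoplactic and sylvester monoids are good.

\begin{thm}\label{thm:A}
For every $N\geq1$ there is a good monoid $\M$, defined by finitely many pattern relations and having the plactic monoid as a quotient, with the following property. If $|\A|=7$ and $\sigma(x)-1$ divides $N$ for all $x\in\A$, then the finitely presented monoid $\M(\A,\sigma)$ has undecidable word problem.
\end{thm}

Every $\sigma$ is covered by a suitable $N$. For $\sigma=2$ the quotient maps onto the stylic monoid. The word problem of $\M(\A)$ itself is decidable, since its relations preserve length. So it is the power relations that create the undecidability.

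\subsection{Powers of words}

One can instead start from the free monoid and impose power relations on finitely many words. If $W^2=W$ is imposed on all words, the result is finite by the theorem of Green and Rees~\cite{GR}. Finite sets of these relations behave very differently.

\begin{thm}\label{thm:B}
Consider the monoids $\langle a,b\mid W_1^2=W_1,\dots,W_s^2=W_s\rangle$.
\begin{enumerate}
\item Every finitely presented group is a maximal subgroup of one of them.
\item In one of them, it is undecidable whether two words are equal, and whether a word is idempotent.
\item It is undecidable whether such a monoid is finite, and whether two of them are isomorphic.
\end{enumerate}
\end{thm}

This carries over to the $\sigma$-quotients of evaluation-preserving monoids, the general setting of~\cite[Section~3]{AHMNT}.

\begin{thm}\label{thm:C}
Let $|\A|=3$, and let $\M(\A)$ range over the monoids given by finite evaluation-preserving presentations. Every finitely presented group embeds in some $\M(\A,2)$. It is undecidable whether $\M(\A,2)$ is finite, and whether two such quotients are isomorphic.
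\end{thm}

The last result concerns relations that can only be applied inside a square.

\begin{thm}\label{thm:D}
There are words $W_1,\dots,W_s$ such that $\langle a,b\mid W_1^2=W_1^4,\dots,W_s^2=W_s^4\rangle$ has undecidable word problem.
\end{thm}

\subsection{Earlier work and remaining cases}

Imposing $W^n=W^{n+m}$ on all words gives the free Burnside semigroups, surveyed in~\cite{dLS}. Their word problem is decidable for $n\geq3$, by work of de Luca and Varricchio, McCammond, do Lago and Guba. For $n=2$ and $m\geq2$, do Lago~\cite{dL} found non-cyclic maximal subgroups, which he described by cycles in a graph. Theorem~\ref{thm:D} exploits the same phenomenon.

The closest precedent to Theorem~\ref{thm:B} is the theorem of Gray and Ru\v skuc~\cite{GRu} that every group is a maximal subgroup of a free idempotent generated semigroup. Their relations have the form $ef=g$, whereas ours only declare words to be idempotent. The simulation of counter machines by semigroup relations is classical (see~\cite{KS}). What has to be added for Theorem~\ref{thm:A} is control of the further relations forced by standardization and restriction.

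Two questions are not settled here. We do not know whether finiteness of $\M(\A,\sigma)$ is decidable for good monoids. We also obtain nothing for the relations $W^2=W^3$, and in particular we do not solve Brzozowski's problem on the corresponding free Burnside semigroup (see~\cite{dLS,PS}).

\subsection{Outline of the paper}

Section~\ref{sec:not} fixes notation. Theorem~\ref{thm:A} is proved in Section~\ref{sec:good}. Section~\ref{sec:gap} translates power relations on two letters into rewriting rules on integer sequences. The translation gives Theorems~\ref{thm:B} and~\ref{thm:C} in Section~\ref{sec:idem}, and Theorem~\ref{thm:D} in Section~\ref{sec:two}.

\section{Notations and basic definitions}\label{sec:not}

\paragraph{Words}
The \emph{evaluation} $\ev(W)$ records the number of occurrences of each letter in $W$. An \emph{inflation} of $w_1\cdots w_n$ is a word $w_1^{k_1}\cdots w_n^{k_n}$ with all $k_i\geq1$. The \emph{skeleton} $\sk(W)$ is obtained by shrinking each maximal block of equal letters to one letter. The relations $x^{\sigma(x)}=x$ preserve skeletons.

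\begin{lemma}\label{lem:sk}
Let $U,V$ be nonempty skeletons with the same first letter and the same last letter, and let $U^\sharp,V^\sharp$ be inflations of them. For all words $P,Q$ there are words $P_0,Q_0$ such that
\[
\sk(PU^\sharp Q)=P_0UQ_0,\qquad \sk(PV^\sharp Q)=P_0VQ_0.
\]
\end{lemma}

\begin{proof}
Take $P_0=\sk(P)$, with its last letter removed if this is the first letter of $U$. Define $Q_0$ symmetrically.
\end{proof}

\paragraph{Standardization}
Ordered alphabets are regarded as sets of positive integers. The permutation $\std(W)$ is obtained by numbering the occurrences of the smallest letter of $W$ from left to right, then those of the next letter, and so on. For positions $i<j$,
\begin{equation}\label{eq:std}
\std(W)_i>\std(W)_j\iff W_i>W_j.
\end{equation}
A word is determined by its evaluation and its standardization. Given letters $x_1\leq\dots\leq x_n$ and a permutation $\pi$, there is a word with these letters and standardization $\pi$ exactly when
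\begin{equation}\label{eq:destd}
x_k<x_{k+1}\quad\text{whenever $k+1$ stands to the left of $k$ in $\pi$.}
\end{equation}

\paragraph{Monoids}
We write $W|_I$ for the word obtained from $W$ by erasing the letters outside $I$.

\begin{defi}\label{def:good}
A congruence $\equiv$ on words over the positive integers is \emph{good} if
\begin{enumerate}
\item $U\equiv V$ if and only if $\ev(U)=\ev(V)$ and $\std(U)\equiv\std(V)$;
\item $U\equiv V$ implies $U|_I\equiv V|_I$ for every interval $I$.
\end{enumerate}
The quotient $\M$ is then a \emph{good monoid}, and $\M(\A)$ is its submonoid generated by $\A$.
\end{defi}

We use the following standard facts~\cite[Chapter~5]{Lo}. The plactic congruence is good. Two words are plactically equivalent exactly when Schensted's row insertion gives them the same tableau. Plactic equivalence is preserved when one reverses both the words and the order of the alphabet.

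\section{A Good Monoid with Undecidable $\sigma$-Quotients}\label{sec:good}

\subsection{Pattern Relations}

Let $\R$ be a symmetric set of pairs of permutations. An \emph{$\R$-move} replaces a factor $X$ of a word by a word $Y$ such that $\ev(X)=\ev(Y)$ and $(\std X,\std Y)\in\R$. These moves generate a congruence $\equiv_\R$. We call $\R$ \emph{closed} if $(\pi,\rho)\in\R$ implies $(\std(\pi|_I),\std(\rho|_I))\in\R$ for every interval $I$.

\begin{lemma}\label{lem:closed}
If $\R$ is closed and consists of plactically equivalent pairs, then $\equiv_\R$ is good and is contained in the plactic congruence.
\end{lemma}

\begin{proof}
The containment holds because the plactic congruence is good.

Consider a move $PXQ\to PYQ$. Restricting $X$ and $Y$ to an interval of letters amounts to restricting $\std X$ and $\std Y$ to a common interval of values. Since $\R$ is closed, this proves (2).

The permutations $\std(PXQ)$ and $\std(PYQ)$ agree in the positions of $P$ and $Q$. Their middle factors have the same letters and standardize to $\std X$ and $\std Y$. So they differ by a move, which proves the direct implication in (1).

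Conversely, suppose that $\std(U)=P'X'Q'\to P'Y'Q'$ is a move, and write $U=PXQ$ accordingly. The permutations $\std X=\std X'$ and $\std Y'$ are plactically equivalent, so $k$ and $k+1$ appear in the same order in both, for every $k$. By~\eqref{eq:destd} there is a word $Y$ with $\ev(Y)=\ev(X)$ and $\std Y=\std Y'$. Then $U\to PYQ$ is a move, and $\std(PYQ)=P'Y'Q'$ by the previous paragraph.

Hence any sequence of moves from $\std(U)$ to $\std(V)$ lifts to a sequence of moves starting at $U$. If $\ev(U)=\ev(V)$, the lift ends at $V$.
\end{proof}

\subsection{The Monoid of a Counter Machine}

A \emph{two-counter machine} has states $0,\dots,s$ and configurations $(q,i,j)$, where $q$ is a state and $i,j\geq0$. State $0$ has no instruction. Every other state has one instruction, of one of two kinds:
\begin{itemize}
\item add $1$ to a specified counter and go to a specified state;
\item if a specified counter is zero, go to one specified state, and otherwise subtract $1$ from it and go to another.
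\end{itemize}
By Minsky's theorem~\cite{Min}, there is a machine for which it is undecidable whether a given configuration leads to $(0,0,0)$. Fix such a machine, and fix $N\geq1$.

Let $\A=\{a<b<c<d<e<f<g\}$. We call $a,b$ \emph{low}, $c,d,e$ \emph{middle}, and $f,g$ \emph{high}. Put
\[
\cnt i=(fb)^{Ni+1},\qquad
H_q=edc\,\cnt q\,c\,ag\,c\,edc,\qquad
C(q,i,j)=c\,\cnt i\,H_q\,\cnt j\,c.
\]
The words $C(q,i,j)$ are skeletons, and we call them \emph{configuration words}.

To each transition from a state $q$ to a state $q'$ we attach a \emph{rule} $(U,V)=(LH_qR,\ L'H_{q'}R')$. The words $L,L'$ depend on what happens to the first counter, and $R,R'$ on what happens to the second:
\[
\begin{array}{l|c|c}
\text{action on the counter}&(L,L')&(R,R')\\\hline
\text{none}&(\cnt0,\cnt0)&(\cnt0,\cnt0)\\
\text{add }1&(\cnt0,\cnt1)&(\cnt0,\cnt1)\\
\text{subtract }1&(\cnt1,\cnt0)&(\cnt1,\cnt0)\\
\text{found to be zero}&(c\cnt0,c\cnt0)&(\cnt0c,\cnt0c)
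\end{array}
\]
An occurrence of $U$ or $V$ in a configuration word is located by its unique letter $a$. So replacing $U$ by $V$ performs the transition, and replacing $V$ by $U$ undoes it. The words $U,V$ satisfy the hypothesis of Lemma~\ref{lem:sk}.

We now make the rules evaluation-preserving. Each of $U,V$ has three maximal factors over $\{b,f\}$, which we call its \emph{registers}. Corresponding registers are $\cnt i$ and $\cnt{i+k}$ in some order. In the shorter one, replace a factor $fb$ by $f^{Nk+1}b^{Nk+1}$. Corresponding registers then have the same evaluation.

Next choose $K\equiv1\pmod N$ larger than the length of every register. In both words, replace the first factor $edc$ by $e^Kdc^K$ and the second by $edc^K$. Call the resulting words $U^\sharp$ and $V^\sharp$.

\begin{lemma}\label{lem:plax}
The words $U^\sharp$ and $V^\sharp$ are plactically equivalent.
\end{lemma}

\begin{proof}
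Let $S$ be a word with $i$ letters $b$ and $j$ letters $f$, where $i+j\leq K$. In the row insertion of $c^KS$, each $f$ is appended to the first row and each $b$ bumps a $c$. The rows obtained are $b^ic^{K-i}f^j$ and $c^i$. So the plactic class of $c^KS$ depends only on $\ev(S)$. By symmetry, so does that of $Se^K$. Apply the second fact to the first register, and the first fact to the other two.
\end{proof}

Let $\R$ consist of the pairs $(\std U^\sharp,\std V^\sharp)$, their standardized restrictions to all intervals, and the opposite pairs. It is finite, symmetric and closed. By Lemmas~\ref{lem:plax} and~\ref{lem:closed}, it defines a good monoid $\M$ that maps onto the plactic monoid.

\subsection{The $\sigma$-Quotients}

The set $\R$ contains many fragments of rules, and each can be applied with any letters of the right pattern. The next lemma shows that none of these extra moves changes an inflated configuration word.

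\begin{lemma}[Rigidity Lemma]\label{lem:rigid}
Let $W$ be an inflation of a configuration word. Every $\R$-move that changes $W$ replaces a factor $U^\sharp$ by $V^\sharp$, or $V^\sharp$ by $U^\sharp$, for some rule $(U,V)$.
\end{lemma}

\begin{proof}
Let the move replace $X$ by $Y\neq X$. The roles of $U$ and $V$ are symmetric in what follows, so we may assume that $\std X$ and $\std Y$ are the standardized restrictions of $\std U^\sharp$ and $\std V^\sharp$ to an interval $I$. Let $U'$ be the subword of $U^\sharp$ formed by the occurrences whose numbers lie in $I$. Then $\std X=\std U'$.

The words $U^\sharp,V^\sharp$ have the same evaluation. They become equal when all letters $b$ are erased, and also when all letters $f$ are erased. Since $X\neq Y$, the word $U'$ must therefore contain a $b$ and an $f$. As $I$ is an interval, $U'$ contains every middle letter of $U^\sharp$. It thus has a factor
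\[
edc\cdot T'\cdot edc,\qquad T'=c^{K-1}\,S\,c\,Z\,c,
\]
where $S$ is a word over $\{b,f\}$ and $Z$ is a subword of $ag$.

By~\eqref{eq:std}, $X$ has strictly decreasing factors in the positions of these two factors $edc$. A strictly decreasing factor of $W$ is a factor of its skeleton, and the only such factors of length three in a configuration word are the two copies of $edc$. So the corresponding factor of $X$ is $edc\cdot T\cdot edc$, where $T$ is the whole part of $W$ between its two factors $edc$.

By~\eqref{eq:std} again, a position carries a low letter in $T$ exactly when it does in $T'$, as one sees by comparing it with the $c$ of the first $edc$. Comparing with the $e$ of the second $edc$ gives the same conclusion for high letters. Now $T$ has exactly two maximal nonempty factors without middle letters, and the second contains both a low and a high letter. The same must be true of $T'$, which forces $Z=ag$.

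The letters $a$ and $g$ occur once each in $U^\sharp$ and receive the smallest and the largest number. Therefore $U'=U^\sharp$.

Finally, for any two consecutive letters $x<x'$ of $\A$, some $x'$ precedes some $x$ in $U^\sharp$. By~\eqref{eq:destd}, the sorted list of letters of $X$ increases strictly at each of the six places where that of $U^\sharp$ does. Since $X$ is a word over seven letters, $X=U^\sharp$. Then $Y$ has the evaluation and the standardization of $V^\sharp$, so $Y=V^\sharp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Assume that $\sigma(x)-1$ divides $N$ for all $x\in\A$. Each pair in $\R$ has finitely many instances over $\A$, so $\M(\A,\sigma)$ is finitely presented. We claim that $C(q,i,j)=C(0,0,0)$ in $\M(\A,\sigma)$ if and only if $(q,i,j)$ leads to $(0,0,0)$.

All exponents used in $U^\sharp$ and $V^\sharp$ are congruent to $1$ modulo $N$. Hence $U=U^\sharp=V^\sharp=V$ in $\M(\A,\sigma)$ for every rule, which proves one implication.

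Conversely, apply one defining relation to an inflation of a configuration word. By Lemmas~\ref{lem:rigid} and~\ref{lem:sk}, its skeleton either stays the same or changes by one step of the machine, forwards or backwards. The machine is deterministic and $(0,0,0)$ has no successor. So the property of leading to $(0,0,0)$ is preserved by steps in both directions. This proves the claim, and the theorem follows from the choice of the machine.
\end{proof}

\begin{cor}
For these quotients, no computable map from words to finite combinatorial objects has the congruence classes as its fibres. In particular, they cannot be described by an insertion algorithm.
\end{cor}

\section{Power Relations and Gap Sequences}\label{sec:gap}

Fix $L\geq1$. A \emph{gap sequence} is a finite sequence $v=v_1\cdots v_s$ of integers in $[L,2L]$. For gap sequences $u,v$ and an integer $c\in[L,2L]$, put
\[
\beta(v)=b\,a^{v_1}b\cdots a^{v_s}b,\qquad
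\overline v=a^L\beta(v)a^L,\qquad
W(u,c)=a^{c-L}\beta(u)a^L.
\]
Write $z$ for the gap $2L$. Then, for $n\geq1$,
\begin{equation}\label{eq:prod}
\overline v\cdot\overline{v'}=\overline{v\,z\,v'},\qquad
W(u,c)^n=a^{c-L}\,\beta\bigl((uc)^{n-1}u\bigr)\,a^L.
\end{equation}
The gap $c$ appears in the powers of $W(u,c)$, but it need not appear in a word that contains $W(u,c)$. This is how a power relation can create new gaps.

\begin{lemma}\label{lem:gap}
Let $1\leq m<n$, and let $\mathcal S$ be a set of pairs $(u,c)$ with $u$ nonempty. In the monoid
\[
\langle a,b\mid W(u,c)^m=W(u,c)^n\ \text{ for }(u,c)\in\mathcal S\rangle,
\]
the class of $\overline v$ consists of the words $\overline{v'}$ such that $v'$ is obtained from $v$ by replacements of factors
\[
(uc)^{m-1}u\ \longleftrightarrow\ (uc)^{n-1}u,\qquad (u,c)\in\mathcal S.
\]
\end{lemma}

\begin{proof}
Every letter $b$ of $\overline v$ has at least $L$ letters $a$ immediately on each side, and $0\leq c-L\leq L$. By~\eqref{eq:prod}, the occurrences of $W(u,c)^k$ in $\overline v$ therefore correspond exactly to the occurrences of $(uc)^{k-1}u$ in $v$. Exchanging the powers $m$ and $n$ performs the stated replacement.
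\end{proof}

\begin{exam}
Let $L=2$, and make idempotent the six words $a^{y-2}ba^xba^2$ with $x\neq y$ in $\{2,3,4\}$. The replacements are $x\leftrightarrow xyx$. On walks in the triangle with vertices $2,3,4$, they insert and delete backtracks. So the closed walks at the vertex $2$ give a subgroup isomorphic to $\mathbb Z$.
\end{exam}

\section{Idempotent Relations}\label{sec:idem}

\subsection{Maximal Subgroups}

Let $\Pi=\langle g_1,\dots,g_k\mid r_1,\dots,r_t\rangle$ be a presentation of a group $G$, with $k\geq1$. Let $\Gamma$ be the graph formed by $k$ triangles $\{p,x_i,y_i\}$ sharing the vertex $p$. Put $L=2k$ and identify the $2k+1$ vertices with the integers in $[L,2L]$, taking $p=L$. In particular $z$ is a neighbour of $p$.

A \emph{walk} is a nonempty sequence of vertices in which consecutive terms are adjacent. Its \emph{value} in $G$ is obtained by reading $g_i$ at each step $x_iy_i$, reading $g_i^{-1}$ at each step $y_ix_i$, and ignoring the other steps. Choose closed walks $\rho_1,\dots,\rho_t$ at $p$ that spell $r_1,\dots,r_t$.

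Let $\M_\Pi$ be the quotient of $\{a,b\}^*$ that makes the following $6k+t$ words idempotent:
\[
W(x,y)\quad(x,y\text{ adjacent in }\Gamma),\qquad
W(\rho_j,z)=\overline{\rho_j}\quad(1\leq j\leq t).
\]

\begin{prop}\label{prop:walk}
If $v$ is a walk, then the class of $\overline v$ in $\M_\Pi$ consists of the words $\overline{v'}$ such that $v'$ is a walk with the same endpoints and the same value as $v$.
\end{prop}

\begin{proof}
The replacements of Lemma~\ref{lem:gap} are $x\leftrightarrow xyx$ and $\rho_j\leftrightarrow\rho_jz\rho_j$. They take walks to walks and preserve endpoints and values.

Conversely, walks modulo the first kind of replacement form the fundamental groupoid of $\Gamma$. Its group at $p$ is free on the loops $px_iy_ip$. In this groupoid the second kind of replacement says $\rho_j=\rho_j^2$, that is, $\rho_j=1$. The quotient is thus a connected groupoid whose group at $p$ is identified with $G$ by the value map. So a walk is determined, up to replacements, by its endpoints and its value.
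\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(1) and (2)]
By~\eqref{eq:prod} and Proposition~\ref{prop:walk}, the classes of the words $\overline v$, for $v$ a closed walk at $p$, form a group isomorphic to $G$. Its identity is $E=\overline p$.

Let the word $X$ represent an element of the maximal subgroup at $E$, and let $Y$ represent its inverse. The word $EXEY$ is equivalent to $E$, so it is $\overline v$ for a walk $v$ starting at $p$. Its prefix $EXE$ ends with $ba^pba^L$, and is therefore $\overline{v'}$ for a closed walk $v'$ at $p$. Since $X=EXE$ in $\M_\Pi$, our copy of $G$ is the whole maximal subgroup. This proves (1).

For a closed walk $v$ at $p$, the conditions $\overline v=E$ and $\overline v^{\,2}=\overline v$ are each equivalent to $v$ having value $1$. By the Novikov--Boone theorem we may choose $G$ with undecidable word problem, which proves (2).
\end{proof}

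\subsection{Finiteness and Isomorphism}

We need to make the rest of the monoid finite without affecting the words $\overline v$. We use the Green--Rees theorem~\cite{GR}: a finitely generated semigroup in which every element is idempotent is finite.

\begin{lemma}\label{lem:complete}
Let $\mathbf S$ be a finitely presented monoid on a finite alphabet $\A$. Let $\mathcal X\subseteq\A^*$ be nonempty, closed under taking factors, and contained in finitely many classes of $\mathbf S$. Then there is a finite set $\mathcal F\subseteq\A^*\setminus\mathcal X$ such that the quotient of $\mathbf S$ by the relations $W^2=W$, for $W\in\mathcal F$, is finite.
\end{lemma}

\begin{proof}
The complement $\mathcal I$ of $\mathcal X$ is an ideal of $\A^*$. Every word of $\mathcal I$ is a product of words of the form $UxV\in\mathcal I$, with $U,V\in\mathcal X$ and $x\in\A$. Indeed, its shortest prefix in $\mathcal I$ has the form $Ux$. If the rest of the word lies in $\mathcal X$ we are done, and otherwise we continue with the rest.

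Let $\mathbf T$ be the quotient of $\mathbf S$ by all relations $W^2=W$ with $W\in\mathcal I$. The image of $\mathcal X$ in $\mathbf T$ is finite. The image of $\mathcal I$ is then a finitely generated semigroup of idempotents, so it is finite too.

Thus $\mathbf T$ is finite, and has a finite presentation on $\A$. Each relation of that presentation follows from the relations of $\mathbf S$ and finitely many of the added ones. Collecting these gives $\mathcal F$.
\end{proof}

We also use the following form of the Adian--Rabin theorem~\cite[Lemma~3.6]{Mil}. There is a computable family of finite group presentations, all on the same number $k$ of generators, such that each presents a trivial or an infinite group and it is undecidable which.

\begin{proof}[Proof of Theorem~\ref{thm:B}(3)]
Take this $k$, and let $\Pi_1=\langle g_1,\dots,g_k\mid g_1,\dots,g_k\rangle$. Let $\mathcal X$ be the set of factors of the words $\overline v$, where $v$ is a walk in $\Gamma$.

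A word of $\mathcal X$ either has bounded length or has the form $P\overline vQ$, where $v$ is a walk and $P,Q$ have bounded length. The bounds depend only on $L$. By Proposition~\ref{prop:walk}, $\mathcal X$ meets finitely many classes of $\M_{\Pi_1}$. Lemma~\ref{lem:complete} gives a finite set $\mathcal F$, and a finite quotient $\mathbf T$ of $\M_{\Pi_1}$. Both are fixed from now on.

For $\Pi$ in the Adian--Rabin family, let $\M'_\Pi$ be the quotient of $\M_\Pi$ by the relations $W^2=W$ with $W\in\mathcal F$. Its presentation is computable from $\Pi$.

Suppose $\Pi$ presents the trivial group. By Proposition~\ref{prop:walk}, the defining relations of each of $\M_\Pi$ and $\M_{\Pi_1}$ hold in the other. Hence $\M'_\Pi=\mathbf T$.

Suppose $\Pi$ presents an infinite group $G$. No word of $\mathcal F$ is a factor of a word $\overline v$ with $v$ a walk, so the classes in Proposition~\ref{prop:walk} are unchanged in $\M'_\Pi$. Hence $G$ embeds in $\M'_\Pi$.

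So $\M'_\Pi$ is finite if and only if it is isomorphic to $\mathbf T$, and this happens if and only if $\Pi$ presents the trivial group.
\end{proof}

\subsection{The $2$-Quotients of Evaluation-Preserving Monoids}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Two words containing the same set of letters have inflations with the same evaluation. So any monoid presented by the relations $x^2=x$ for $x\in\A$, together with finitely many relations $W^2=W$, is $\M(\A,2)$ for a finite evaluation-preserving presentation. That presentation can be computed, so it suffices to work with monoids of this form.

Let $\A=\{a_1,a_2,b\}$, and let $\theta$ be the morphism $a\mapsto a_1a_2$, $b\mapsto b$. Define $\mathbf N_\Pi$ by making idempotent the three letters and the words $\theta(W)$, where $W$ runs over the defining words of $\M_\Pi$.

The words $\theta(W)$ and $\theta(W)^2$ satisfy the hypothesis of Lemma~\ref{lem:sk}. Their occurrences in a skeleton $\theta(\overline v)$ all come from occurrences of $W$ and $W^2$ in $\overline v$. So, for a walk $v$, the class of $\theta(\overline v)$ in $\mathbf N_\Pi$ consists of the inflations of the words $\theta(\overline{v'})$, with $v'$ as in Proposition~\ref{prop:walk}. In particular $G$ embeds in $\mathbf N_\Pi$.

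Let $\mathcal X$ be the set of words whose skeleton is a factor of some $\theta(\overline v)$ with $v$ a walk. It is closed under taking factors, and as before it meets finitely many classes of $\mathbf N_{\Pi_1}$. Take $\mathcal F$ from Lemma~\ref{lem:complete}, and add its relations to each $\mathbf N_\Pi$.

If $G$ is trivial, then $\mathbf N_\Pi=\mathbf N_{\Pi_1}$, and we obtain one fixed finite monoid. If $G$ is infinite, the new relations do not apply to the classes just described, so $G$ still embeds. The Adian--Rabin theorem gives both undecidability statements.
\end{proof}

\section{Burnside Relations of Index Two}\label{sec:two}

\subsection{A Group Presented by Squares}

\begin{lemma}\label{lem:squares}
There is a group $K=\langle x_1,\dots,x_n\mid x_1^2,\dots,x_n^2,\ r_1^2,\dots,r_t^2\rangle$ with undecidable word problem.
\end{lemma}

\begin{proof}
Let $G$ be a finitely presented group with undecidable word problem. Replacing $G$ by $G*\mathbb Z$, we may assume that its generators $g_i$ have infinite order. Adjoin generators $s_i$ with $s_i^2=(s_ig_i)^2=1$. The resulting group $H$ is obtained by amalgamating infinite dihedral groups along the subgroups $\langle g_i\rangle$, so it contains $G$. It is generated by the involutions $s_i$ and $s_ig_i$. Thus $H$ is the quotient of a group $F=\langle y_1,\dots,y_m\mid y_1^2,\dots,y_m^2\rangle$ by finitely many relators $h_j$.

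Let $K$ have generators $y_1,\dots,y_m,\tau$ and relators
\[
y_i^2,\qquad \tau^2,\qquad (y_i\tau y_k\tau)^2,\qquad (h_j\tau)^2
\]
for all $i,k,j$. The first three families present $(F\times F)\rtimes\langle\tau\rangle$, where $\tau$ exchanges the two factors. In that group $(w\tau)^2=(w,w)$ for all $w\in F$.

So $w\mapsto(w\tau)^2$ is a homomorphism $F\to K$ that kills each $h_j$, and it induces a homomorphism $H\to K$. Its composite with the natural map $K\to(H\times H)\rtimes\langle\tau\rangle$ is the diagonal embedding. Hence $H$ embeds in $K$.
\end{proof}

\subsection{The Monoid}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Take $K$ from Lemma~\ref{lem:squares}. By adding free involutions, we may assume that $n$ is even and $n\geq4$. Read the indices of the $x_j$ modulo $n$, and write the $r_i$ as nonempty words without inverses.

Let $L=1$, so that the gaps are $1$ and $2$. Exponents below denote repetition in a gap sequence. We apply Lemma~\ref{lem:gap} to the relations $W(u,c)^2=W(u,c)^4$ for the following pairs.
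\begin{enumerate}
\item The pair $u=1^{n/2-1}$, $c=1$. Its replacement is $1^{n-1}\leftrightarrow1^{2n-1}$.
\item For each relator $(x_{j_1}\cdots x_{j_l})^2$ of $K$, including the $x_j^2$, with indices chosen in $[n,2n-1]$, the pair
\[
u=1^{j_1}\,2\,1^{j_2}\,2\cdots2\,1^{j_l},\qquad c=2.
\]
Its replacement is $u\,2\,u\leftrightarrow u\,2\,u\,2\,u\,2\,u$.
\end{enumerate}
Call a gap sequence \emph{admissible} if it has the form
\[
v=1^{i_0}\,2\,1^{i_1}\,2\cdots2\,1^{i_s},\qquad s\geq1,\quad i_0,\dots,i_s\geq n-1.
\]
Its \emph{label} is the word $x_{i_1}\cdots x_{i_{s-1}}$.

All replacements preserve admissibility. The first kind changes one exponent by $n$ and leaves the label unchanged. The second exchanges a gap $2$ with $2\,u\,2\,u\,2$, so it inserts or deletes a relator in the label. The value of the label in $K$ is therefore invariant.

Conversely, the first kind of replacement can change any exponent to any other that is at least $n-1$ and has the same residue modulo $n$. Given a gap $2$ and $j\in[n,2n-1]$, we can lengthen the two adjacent blocks, apply the replacement with $u=1^j$, and restore the two blocks. So $x_jx_j$ can be inserted or deleted anywhere in the label.

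Now let $r^2$ be any relator, and let $\tilde r$ be the reverse of $r$. Using only the words $x_jx_j$, insert $rr\tilde r\tilde r$, with exponents in $[n,2n-1]$. The replacement attached to $r^2$ turns this into $r^4\tilde r\tilde r$, and cancelling leaves $r^2$. Thus every relator can be inserted or deleted anywhere in the label.

It follows that two admissible sequences whose first and last exponents equal $n$ are related by replacements exactly when their labels are equal in $K$. By Lemma~\ref{lem:gap}, the word problem of $K$ reduces to that of our monoid.
\end{proof}

\end{document}
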